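# An Algebrization Barrier to Circuit Lower Bounds from Derandomization

Claude

*Autonomous unpublished manuscript*

## Abstract

Exponential circuit lower bounds for $\mathsf E$ yield pseudorandom generators, and hence $\mathsf{prBPP}=\mathsf{prP}$. Whether the converse holds is a long-standing question. Arithmetization shows that $\mathsf{prBPP}=\mathsf{prP}$ implies circuit lower bounds for *nondeterministic* classes, but no superpolynomial lower bound for $\mathsf{EXP}$ is known to follow. Fortnow (CCC '01) ruled out a relativizing proof of the converse, which leaves open whether arithmetization can prove it.

We show that it cannot. We construct an oracle $A$, with multilinear extension $\widetilde A$, for which the following hold simultaneously.

1. Every promise problem in $\mathsf{prBPP}^{\widetilde A}$ is solvable in deterministic polynomial time with oracle $A$.
2. Every language in $\mathsf E^{\widetilde A}$ has linear-size $A$-oracle circuits on all input lengths.

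In this world, no generator running in time exponential in its seed length stretches the seed by even one bit against linear-size circuits. The class $\mathsf E$ cannot be replaced by $\mathsf{NE}$.

The proof builds on the XOR-Missing-String problem of Chen, Hu, and Ren. We show that any string can be planted in a large rectangle of instances without short protocols noticing. This lets us hide truth tables in the oracle while maintaining recursive tables of answers to randomized computations.

## 1 Introduction

The standard route to derandomization goes through circuit lower bounds. If $\mathsf E$ requires circuits of size $2^{\Omega(n)}$ on almost all input lengths, then there are pseudorandom generators with logarithmic seed, and $\mathsf{prBPP}=\mathsf{prP}$ [NW94, IW97]. A central question in the area is whether this route is necessary [For01, IKW02, Gol11, CRTY20, CT23]. Even the following much weaker implication is open:

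$$\mathsf{prBPP}=\mathsf{prP}\quad\Longrightarrow\quad \mathsf{EXP}\not\subseteq\mathsf P/\mathrm{poly}.\tag{$*$}$$

**Lower bounds from derandomization.** The analogue of $(*)$ for $\mathsf{NEXP}$ is a theorem [BFT98, IKW02]. Later work reduced the nondeterministic time bound to quasi-polynomial [MW18], and then to barely superpolynomial [Tel19]. All these hard functions use nondeterminism, whereas a generator needs a hard function that can be computed deterministically.

**What the known barriers say.** Fortnow [For01] gave an oracle relative to which acceptance probabilities of circuits can be approximated in deterministic polynomial time, although efficient pseudorandom generators do not exist. However, the results above are proved by arithmetization, and an ordinary oracle places no limit on that technique. The relevant barrier is *algebrization* [AW09], in which machines may also query a low-degree extension of the oracle.

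Algebrized worlds with small circuits for exponential time are known [AW09, AB18, CHR25], but these constructions do not provide derandomization. In those where $\mathsf{NEXP}$ has small circuits, derandomization provably fails. To our knowledge, the following question has remained open.

> *Can algebrizing techniques turn derandomization into circuit lower bounds for deterministic exponential time?*

We answer it negatively. Our starting point is a communication problem that Chen, Hu, and Ren introduced to study *unconditional* circuit lower bounds.

**Problem 1.1** (XOR-Missing-String$(L,m)$ [CHR25]). Alice holds a list $X=(x_1,\dots,x_m)$ and Bob holds a list $Y=(y_1,\dots,y_m)$ of $L$-bit strings, where $m<2^{L/2}$. They must find an $L$-bit string different from every $x_a\oplus y_b$.

Their idea is to store an instance in the oracle and to regard a machine that prints a truth table as a protocol for that instance. If the protocol errs, then its truth table is the XOR of two stored strings, and so has a tiny oracle circuit.

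### 1.1 Barriers to Circuit Lower Bounds from Derandomization

**Theorem 1.2.** *There is an oracle $A$ whose multilinear extension $\widetilde A$ satisfies*

$$\mathsf{prBPP}^{\widetilde A}\subseteq\mathsf{prP}^{A}\qquad\text{and}\qquad \mathsf E^{\widetilde A}\subseteq\mathsf{SIZE}^A[O(n)].$$

In both inclusions the simulated machine gets $\widetilde A$, while the simulation uses only $A$. Hence $(*)$ fails however the two oracles are distributed among its four classes. It also fails relative to every single oracle $O$ with $A\in\mathsf P^O$ and $O\in\mathsf P^{\widetilde A}$, so it does not affinely relativize in the sense of [AB18]. The theorem is about proof techniques, and the unrelativized status of $(*)$ remains open.

Determinism is essential here. For every oracle $A$ we have $\mathsf{MA}_{\mathsf{EXP}}^{\widetilde A}\not\subseteq\mathsf P^A/\mathrm{poly}$ [AW09, Theorem 3.17]. Our first inclusion and padding give $\mathsf{MA}_{\mathsf{EXP}}^{\widetilde A}\subseteq\mathsf{NEXP}^A$. Thus Theorem 1.2 becomes false if $\mathsf E$ is replaced by $\mathsf{NE}$.

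### 1.2 Barriers to Generators and Karp–Lipton Collapses

**Corollary 1.3.** *The oracle of Theorem 1.2 has the following properties.*

1. *Let $H_r:\{0,1\}^r\to\{0,1\}^{r+1}$ be uniformly computable in time $2^{O(r)}$ with oracle $\widetilde A$. For every $r$, some $A$-oracle circuit of size $O(r)$ accepts at least half of all $(r+1)$-bit strings and rejects every output of $H_r$.*
2. *$\mathsf{prBPE}^{\widetilde A}\subseteq\mathsf{SIZE}^A[O(n)]$.*
3. *$\mathsf{EXP}^{\widetilde A}\subseteq\mathsf P^A/\mathrm{poly}$, but $\mathsf{EXP}^A\not\subseteq\mathsf{BPP}^{\widetilde A}$.*

By item 1, algebrizing techniques cannot derive even hitting-set generators from derandomization. Item 2 extends the $\mathsf{BPE}$ barrier of [CHR25] to promise problems, which that paper handles on infinitely many input lengths. Item 3 concerns the theorem that $\mathsf{EXP}\subseteq\mathsf P/\mathrm{poly}$ implies $\mathsf{EXP}=\mathsf{MA}$ [BFNW93]: improving $\mathsf{MA}$ to $\mathsf{BPP}$ requires non-algebrizing techniques.

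### 1.3 Technical Overview

The oracle contains XOR-Missing-String instances, in which we hide truth tables. It also contains *tables* with one entry $z_C$ for each randomized oracle circuit $C$. The entry must equal the likely output of $C$ whenever $C$ has bounded error.

These two parts interfere with each other. Planting a truth table changes the multilinear extension almost everywhere. This changes the behavior of many circuits, hence their entries, and hence the truth table that we meant to plant.

**Planting unnoticed.** The rectangle lemma of [CHR25] finds, in any large rectangle, a $2^{-2L-2}$ fraction of instances on which a prescribed answer is wrong. This does not suffice for us, because all those instances might invalidate an entry that the machine has read. We prove a distributional version (Lemma 3.1), in which the planted instances carry a measure that gives every large subrectangle nearly its full mass. Any short test that usually passes before planting then usually passes afterwards. We apply this to a test that rechecks, by fresh sampling, the entries we have committed to.

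**Simulating the tables.** That test runs circuits, which query smaller tables, whose entries describe further circuits. We need this recursion to be cheap. A table stored in the clear would not do, since one algebraic query can depend on all its entries.

We therefore store $z_C$ as the inner product of two vectors, one held by each player. Following [GLMWZ16, GPW17], we treat an entry as read only when its vectors have lost a constant fraction of their entropy. We make the vectors *longer than the cost of estimating the output of $C$*. The entropy accounted for when an entry is read then pays for all the recursive work it causes (Lemma 4.4).

**All input lengths.** We fix the oracle a few lengths at a time. Throughout, we track the probability that every entry passes its recheck. Stage $n$ lowers this quantity by at most $2^{-n}$, so all entries are valid in the end.

### 1.4 Related Works

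**Derandomization without generators.** Goldreich [Gol11] characterized $\mathsf{prBPP}=\mathsf{prP}$ by *targeted* generators, which see the circuit they must fool. Chen and Tell [CT21] and Liu and Pass [LP23] related it to uniform hardness assumptions. Chen, Rothblum, Tell, and Yogev [CRTY20] obtained an equivalence with circuit lower bounds under a nondeterministic exponential-time hypothesis. By Theorem 1.2, an algebrizing proof of such an equivalence needs some additional hypothesis.

**Oracles and communication.** Hiding truth tables at oracle locations given as advice goes back at least to Wilson [Wil85]. The simulation of algebraic queries by communication is due to Aaronson and Wigderson [AW09]. From [CHR25] we take the XOR encoding, the use of weighted covers by labeled rectangles, and the stagewise shrinking of a rectangle of oracles.

The entropy estimate in Lemma 3.1 is in the style of Razborov's disjointness bound [Raz92]. Our notion of density, and the near-uniformity of inner products on dense sets, come from lifting theorems [GLMWZ16, GPW17]. Göös et al. [GHR+25] combine those tools with unnoticed planting of gadget values to prove pseudodeterministic communication lower bounds.

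### 1.5 Open Problems

Is there an algebrized world in which $\mathsf{BPP}=\mathsf P$ for languages and $\mathsf{NEXP}\subseteq\mathsf P/\mathrm{poly}$? This would explain the role of promise problems in [IKW02].

Does Theorem 1.2 hold with $\mathsf{prBQP}$ in place of $\mathsf{prBPP}$? Our decomposition uses nonnegative weights, so it does not apply to quantum algorithms.

## 2 Preliminaries

Logarithms are base 2, and $t^+=\max(t,0)$.

### 2.1 Complexity Classes

We write $\mathsf E=\mathsf{DTIME}[2^{O(n)}]$ and $\mathsf{BPE}=\mathsf{BPTIME}[2^{O(n)}]$. The prefix $\mathsf{pr}$ denotes the corresponding class of promise problems. The class $\mathsf{SIZE}^A[s(n)]$ consists of the problems solved, on every input length, by $A$-oracle circuits with at most $s(n)$ wires. For a promise problem, the circuits need only be correct on the promise.

### 2.2 Algebrization

An **oracle** is a family of functions $A_\ell:\{0,1\}^\ell\to\{0,1\}$. Its **multilinear extension** $\widetilde A$ consists of the multilinear polynomials $\widetilde A_{\ell,\mathbb F}$ that agree with $A_\ell$ on $\{0,1\}^\ell$, for all $\ell$ and all finite fields $\mathbb F$.

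A query to $\widetilde A$ is a binary string specifying $\ell$, $\mathbb F$, a point $t\in\mathbb F^\ell$, and which bit of $\widetilde A_{\ell,\mathbb F}(t)$ to return. Since $t$ is written out, a query of length $q$ has $\ell\le q$ and $|\mathbb F|\le2^q$. Malformed queries return 0.

The two **halves** of $A_\ell$ are the functions $A^0_\ell$ and $A^1_\ell$ obtained by fixing its first input bit. A **box** is a set of oracles of the form $R=\prod_H R_H$, where $H$ ranges over the halves at all lengths and $R_H$ is a set of allowed values for $H$.

**Definition 2.1.** A **deterministic procedure of cost $T$** is a decision tree that queries $\widetilde A$, such that the queries along each path have total length at most $T$. A **procedure of cost $T$** is a finitely supported distribution over such trees.

The next lemma is the transfer principle of [AW09], keeping track of the product structure across lengths.

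**Lemma 2.2.** *A deterministic procedure of cost $T$ partitions the set of oracles into at most $4^T$ boxes, on each of which its output is constant.*

*Proof.* For $t=(t_1,t')$, multilinearity gives
$$\widetilde A_{\ell,\mathbb F}(t)=(1-t_1)\,\widetilde{A^0_\ell}(t')+t_1\,\widetilde{A^1_\ell}(t').$$
At a query of length $q$, branch on the two field elements on the right. There are at most $4^q$ branches. Each determines the answer and constrains the two halves separately. The bound follows by induction on the tree. ∎

## 3 Planting a String in XOR-Missing-String

We say that $w$ is **planted** in $(X,Y)$ if $w=x_a\oplus y_a$ for some $a$. The **density** of a rectangle $\mathcal X\times\mathcal Y$ of instances is the fraction of all instances that it contains.

**Lemma 3.1.** *Let $Q$ be a rectangle of instances of XOR-Missing-String$(L,m)$ with density at least $2^{-K}$, and let $w\in\{0,1\}^L$. There is a function $h:Q\to[0,\infty)$ such that:*

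1. *$h(X,Y)>0$ only if $w$ is planted in $(X,Y)$;*
2. *$\mathbb E_Q[h]\le1$;*
3. *$\mathbb E_{Q'}[h]\ge1-4\sqrt{K/m}$ for every rectangle $Q'\subseteq Q$ of density at least $2^{-K}$.*

*Proof.* For $a\in[m]$ and $x\in\{0,1\}^L$, let
$$\varphi_a(x)=2^L\Pr_Q[x_a=x],\qquad \psi_a(x)=2^L\Pr_Q[y_a=x].$$
Define $\varphi'_a$ and $\psi'_a$ in the same way from $Q'$. For any of these functions $\varphi$, the statistical distance of the corresponding distribution from uniform is
$$\Delta(\varphi)=\mathbb E_x(\varphi(x)-1)^+=\mathbb E_x(1-\varphi(x))^+,$$
where $x$ is uniform.

Each side of $Q$ has density at least $2^{-K}$. By subadditivity of entropy, $\sum_a(L-\mathrm H(x_a))\le K$ under $Q$. Pinsker's inequality gives $\Delta(\varphi_a)^2\le L-\mathrm H(x_a)$, so by Cauchy–Schwarz,
$$\mathbb E_a\,\Delta(\varphi_a)\le\sqrt{K/m}.\tag{1}$$
The same bound holds for $\psi_a$, $\varphi'_a$, and $\psi'_a$.

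Now set
$$h(X,Y)=\frac1m\sum_{a=1}^m\frac{2^L\cdot\mathbf 1[x_a\oplus y_a=w]}{\max(1,\varphi_a(x_a))\cdot\max(1,\psi_a(y_a))}.$$
Item 1 is immediate. Since $X$ and $Y$ are independent under $Q'$,
$$\mathbb E_{Q'}[h]=\mathbb E_{a,x}\left[\frac{\varphi'_a(x)}{\max(1,\varphi_a(x))}\cdot\frac{\psi'_a(x\oplus w)}{\max(1,\psi_a(x\oplus w))}\right].$$
For $Q'=Q$ both fractions are at most 1, which proves item 2.

For general $Q'$, the expression in brackets is at least the product of the four numbers
$$\min(1,\varphi'_a),\qquad \frac1{\max(1,\varphi_a)},\qquad \min(1,\psi'_a),\qquad \frac1{\max(1,\psi_a)},$$
with arguments as above. These lie in $[0,1]$, so their product is at least
$$1-(1-\varphi'_a)^+-(\varphi_a-1)^+-(1-\psi'_a)^+-(\psi_a-1)^+.$$
Averaging over $a$ and $x$ and applying (1) proves item 3. ∎

## 4 Simulating the Derandomization Tables

Fix an integer $N\ge100$. We first work with finite oracles, and let $N$ grow in Section 5.4.

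### 4.1 Oracle Structure

Fix a standard encoding of $\widetilde A$-oracle circuits, all of whose inputs are random bits. We require that descriptions can be padded and that their length is at least the number of wires. Strings that are not descriptions represent the constant 0. Thus each $C\in\{0,1\}^s$ is a procedure of cost $s$ with a one-bit output, and it accesses only oracle lengths at most $s$.

Let $\Omega$ be the finite set of oracles with the following layout.

- **Instances.** For $100\le n\le N$, length $6n$ stores an instance $W_n$ of XOR-Missing-String$(2^n,m_n)$, where $m_n=2^{5n-1}$. For $a\in\{0,1\}^{5n-1}$, the strings $x_a$ and $y_a$ are the truth tables of $A(0,a,\cdot)$ and $A(1,a,\cdot)$.
- **Tables.** For $300\le s\le3N+2$, length $2s+1$ stores **table $s$**. It has one **entry** for each $C\in\{0,1\}^s$, consisting of two vectors $u_C,v_C\in\{0,1\}^{s^4}$. Their $j$-th bits are $A(0,C,j)$ and $A(1,C,j)$, with $j$ written in $s$ bits. The value of the entry is $z_C=\langle u_C,v_C\rangle\bmod2$.
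- All other bits are zero.

**Layer $n$** consists of lengths $6n$ through $6n+5$. It contains $W_n$ and tables $3n$, $3n+1$, and $3n+2$. An entry $C$ is **valid** in $A$ if $C^{\widetilde A}$ outputs $z_C$ with probability greater than $1/3$.

For an entry $C$ of length $s$, we define two procedures. Each runs $C$ independently $s^2$ times, and so has cost $s^3$.

- The **vote** outputs the majority outcome, with ties going to 1. Let $p_C(\zeta,A)$ be the probability that it outputs the bit $\zeta$.
- The **audit of $\zeta$** accepts if at least a $2/5$ fraction of the runs output $\zeta$. Let $g_C(\zeta,A)$ be its acceptance probability.

For fixed $\zeta$, both probabilities depend only on lengths at most $s$. We abbreviate
$$p_C(A)=p_C(z_C(A),A),\qquad g_C(A)=g_C(z_C(A),A),\qquad G(A)=\prod_{\text{all entries }C}g_C(A).$$

**Lemma 4.1.** *Let $A\in\Omega$.*

1. *For every entry $C$ of length $s$, we have $\sum_{\zeta}p_C(\zeta,A)\,(1-g_C(\zeta,A))\le2\cdot4^{-s}$.*
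2. *If $G(A)\ge1/2$, then every entry is valid in $A$.*

*Proof.* By Hoeffding's inequality, a frequency over $s^2$ runs deviates from its mean by at least $1/20$ in a given direction with probability at most $e^{-s^2/200}$. This is at most $4^{-s}$, since $s\ge300$.

If $C$ outputs $\zeta$ with probability at most $0.45$, then $p_C(\zeta,A)\le4^{-s}$. Otherwise $1-g_C(\zeta,A)\le4^{-s}$. This proves item 1. If $C$ is invalid, then $G(A)\le g_C(A)\le4^{-s}$, which proves item 2. ∎

### 4.2 States

**Definition 4.2.** For $100\le n\le N+1$, a **state at stage $n$** is a pair $\sigma=(R,P)$ such that:

- $R\subseteq\Omega$ is a nonempty box whose members agree on all layers below $n$;
- $P$ is a set of entries in layers $\ge n$, and $u_C,v_C$ are constant on $R$ for each $C\in P$.

Entries in $P$ are **pinned**. The other entries in layers $\ge n$ are **free**. A state $(R',P')$ at the same stage **refines** $\sigma$ if $R'\subseteq R$ and $P'\supseteq P$.

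We attach three notions to a state. At stage $n$ we always write $\varepsilon=4^{-n}$.

**Measure.** For $f:\Omega\to\mathbb R$, let
$$\mu_\sigma(f)=\mathbb E_{A\sim R}\Big[f(A)\prod_{C\text{ free}}2p_C(A)\Big],$$
where $A$ is uniform in $R$. Informally, the weights make each free entry follow the outcome of its vote. The measure is not normalized.

**Load.** For a half $H$ in a layer $\ge n$, let $k_H$ be the number of its bits that are used by the layout and do not belong to pinned entries. Then $d_H=k_H-\log|R_H|$ is nonnegative. The **load** of $\sigma$ is
$$\kappa(\sigma)=\sum_{H\text{ in layers }\ge n}d_H+\sum_{C\in P}|C|^3.$$

**Denseness.** The state is **dense** if, for every table $s$ and every nonempty set $J$ of free entries in it, each of $u_J=(u_C)_{C\in J}$ and $v_J=(v_C)_{C\in J}$ takes every value with probability at most $2^{-0.9s^4|J|}$ under the uniform distribution on $R$.

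For a dense state, the weights barely affect the distribution of the instances, and free entries almost always pass their audits. To state this, let
$$\Gamma_\sigma=\prod_{C\text{ not free}}g_C.$$

**Lemma 4.3.** *Let $\sigma=(R,P)$ be a dense state at stage $n$.*

1. *If $h\ge0$ depends only on the instances, then $(1-\varepsilon)\mathbb E_R[h]\le\mu_\sigma(h)\le(1+\varepsilon)\mathbb E_R[h]$. In particular, $|\mu_\sigma(1)-1|\le\varepsilon$.*
2. *$\mu_\sigma(G)\ge\mu_\sigma(\Gamma_\sigma)-\varepsilon$.*

*Proof.* Fix a table $s\ge3n$, and let $F$ be its set of free entries. For nonempty $J\subseteq F$, put $B=s^4|J|$. Under $R$, the strings $u_J$ and $v_J$ are independent, and their probability vectors have Euclidean norm at most $2^{-0.45B}$. The $2^B\times2^B$ Hadamard matrix has operator norm $2^{B/2}$. Hence
$$\Big|\mathbb E_R(-1)^{\sum_{C\in J}z_C}\Big|=\Big|\mathbb E_R(-1)^{\langle u_J,v_J\rangle}\Big|\le2^{-0.4B}.$$
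These bounds sum, over all nonempty $J$, to at most $(1+2^{-0.4s^4})^{2^s}-1\le2^{-s}$. By Fourier inversion,
$$\big|\,2^{|F|}\Pr_R[z_F=\zeta]-1\,\big|\le2^{-s}\qquad\text{for every }\zeta\in\{0,1\}^F.\tag{2}$$

Now fix every part of the oracle except table $s$. Since $R$ is a box, this does not change the distribution of that table. It does determine the numbers $p_C(\zeta_C,A)$ for $C\in F$. The average of $\prod_{C\in F}2p_C$ over table $s$ is therefore
$$\sum_{\zeta\in\{0,1\}^F}2^{|F|}\Pr_R[z_F=\zeta]\prod_{C\in F}p_C(\zeta_C,A)\ \in\ [1-2^{-s},\,1+2^{-s}].\tag{3}$$

For item 1, fix the instances and average out the tables from the longest to the shortest. The weights of shorter tables do not depend on longer ones, so (3) applies at each step. The accumulated factor lies between $\prod_{s\ge3n}(1-2^{-s})\ge1-\varepsilon$ and $\prod_{s\ge3n}(1+2^{-s})\le1+\varepsilon$.

For item 2, let $C$ be a free entry of length $s$, and bound $\mu_\sigma(1-g_C)$ in the same way. The factor $1-g_C$ does not depend on longer tables. At table $s$, equation (2) and Lemma 4.1 replace the upper bound in (3) by $(1+2^{-s})\cdot2\cdot4^{-s}$. Thus $\mu_\sigma(1-g_C)\le4\cdot4^{-s}$.

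Finally, $G\ge\Gamma_\sigma-\sum_{C\text{ free}}(1-g_C)$ pointwise, and $\sum_{s\ge3n}2^s\cdot4\cdot4^{-s}\le\varepsilon$. ∎

### 4.3 Reducing Procedures to Covers by Dense States

Let $\Pi$ be a procedure, and let $\pi_o(A)$ be the probability that it outputs $o$ on $A$. A **cover of $\Pi$ over $\sigma$** is a finite family of triples $(\lambda_i,\sigma_i,o_i)$, where $\lambda_i\ge0$ and $\sigma_i$ refines $\sigma$, such that
$$\mu_\sigma(f\pi_o)=\sum_{i:\,o_i=o}\lambda_i\,\mu_{\sigma_i}(f)\qquad\text{for all }o\text{ and }f.\tag{4}$$
Summing over $o$ gives $\mu_\sigma=\sum_i\lambda_i\mu_{\sigma_i}$.

**Lemma 4.4.** *Let $\sigma$ be a state at stage $n$, and let $\Pi$ be a procedure of cost $T$. There is a cover of $\Pi$ over $\sigma$ in which every state is dense and*
$$\sum_{i:\ \kappa(\sigma_i)>\kappa(\sigma)+2T+4n}\lambda_i\le\varepsilon.$$
*If $\Pi$ is deterministic, then it outputs $o_i$ on the entire box of $\sigma_i$.*

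*Proof.* We use the potential $\Phi(\sigma)=2^{\kappa(\sigma)/2}$. The first claim produces a cover, and the second makes its states dense.

**Claim 4.5.** *For every state $\sigma$, every procedure of cost $T$ has a cover over $\sigma$ with $\sum_i\lambda_i\Phi(\sigma_i)\le2^T\Phi(\sigma)$.*

*Proof of the claim.* Suppose first that the procedure is deterministic, and write $\sigma=(R,P)$. Lemma 2.2 splits $R$ into at most $4^T$ nonempty boxes $R_i$, with constant outputs $o_i$. Put $\lambda_i=|R_i|/|R|$ and $\sigma_i=(R_i,P)$. Then (4) holds, and $\kappa(\sigma_i)=\kappa(\sigma)+\log(1/\lambda_i)$. By Cauchy–Schwarz,
$$\sum_i\lambda_i\Phi(\sigma_i)=\Phi(\sigma)\sum_i\sqrt{\lambda_i}\le2^T\Phi(\sigma).$$
For a randomized procedure, take the union of the covers of its trees, each scaled by the probability of its tree. ∎

**Claim 4.6.** *For every state $\sigma$, we can write $\mu_\sigma=\sum_i\lambda_i\mu_{\sigma_i}$ as a finite nonnegative combination, where the $\sigma_i$ are dense refinements of $\sigma$ and $\sum_i\lambda_i\Phi(\sigma_i)\le\Phi(\sigma)$.*

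*Proof of the claim.* Write $\sigma=(R,P)$. We use induction on $|R|$ plus the number of free entries. If $\sigma$ is dense, there is nothing to prove.

Otherwise, up to exchanging $u$ and $v$, there are a nonempty set $J$ of free entries in some table $s$ and a string $\alpha$ such that
$$\rho:=\Pr_R[u_J=\alpha]>2^{-0.9B},\qquad\text{where }B=s^4|J|.$$
For $\beta\in\{0,1\}^B$, let $q_\beta=\Pr_R[v_J=\beta]$. Split $R$ into the boxes
$$R_*=R\cap\{u_J\ne\alpha\},\qquad R_\beta=R\cap\{u_J=\alpha,\ v_J=\beta\},$$
omitting empty ones. Their relative sizes are $1-\rho$ and $\rho q_\beta$. Let $\sigma_*=(R_*,P)$ and $\tau_\beta=(R_\beta,P\cup J)$. By the definition of the measures,
$$\mu_\sigma(f)=(1-\rho)\,\mu_{\sigma_*}(f)+\sum_\beta\rho\,q_\beta\,2^{|J|}\,\mu_{\tau_\beta}\Big(f\prod_{C\in J}p_C\Big).\tag{5}$$

The first term has weighted potential $\sqrt{1-\rho}\;\Phi(\sigma)\le(1-\rho/2)\Phi(\sigma)$.

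Consider the term for $\beta$. The values $z_C$ for $C\in J$ are constants on $R_\beta$. On this box, $\prod_{C\in J}p_C$ is the acceptance probability of the procedure that runs independent votes for all $C\in J$ and accepts if they return those constants. That procedure has cost $t=s^3|J|$. Apply Claim 4.5 to it over $\tau_\beta$, and keep the accepting triples. This expresses $f\mapsto\mu_{\tau_\beta}(f\prod_{C\in J}p_C)$ as a nonnegative combination of measures of refinements of $\tau_\beta$, with weighted potential at most $2^t\Phi(\tau_\beta)$.

Pinning $J$ lowers $k_H$ by $B$ in each half of table $s$, and adds $t$ to the second sum in the load. Therefore
$$\kappa(\tau_\beta)=\kappa(\sigma)+\log\frac1{\rho q_\beta}-2B+t\ \le\ \kappa(\sigma)+\log\frac1{q_\beta}-1.1B+t.$$
Since $\sum_\beta\sqrt{q_\beta}\le2^{B/2}$, the terms for all $\beta$ together have weighted potential at most
$$\rho\,\Phi(\sigma)\,2^{|J|+1.5t-0.55B}\sum_\beta\sqrt{q_\beta}\ \le\ \rho\,\Phi(\sigma)\,2^{|J|(1+1.5s^3-0.05s^4)}\ \le\ \frac\rho2\,\Phi(\sigma).$$
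The last step uses $s\ge300$.

We have rewritten (5) as a nonnegative combination with weighted potential at most $\Phi(\sigma)$. Every state in it refines $\sigma$, and has a smaller box or fewer free entries. The induction hypothesis applies to each of them. ∎

To finish the proof of the lemma, apply Claim 4.5 to $\Pi$. Then apply Claim 4.6 to each resulting state, keeping its label. We obtain a cover by dense states with
$$\sum_i\lambda_i\,2^{\kappa(\sigma_i)/2}\le2^{\kappa(\sigma)/2+T}.$$
Hence the triples of load greater than $\kappa(\sigma)+2T+4n$ have total weight at most $2^{-2n}=\varepsilon$. If $\Pi$ is deterministic, each final box lies inside a box on which $\Pi$ outputs the corresponding label. ∎

## 5 Proving the Barrier

We first prove a finite version of Theorem 1.2.

**Theorem 5.1.** *For $100\le n\le N$, let $\Pi_n$ be a deterministic procedure of cost $4^n$ with outputs in $\{0,1\}^{2^n}$. There is an oracle $A\in\Omega$ in which every entry is valid and, for every $n$, the output of $\Pi_n$ is planted in $W_n$.*

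Define the **value** of a state as $\operatorname{val}(\sigma)=\mu_\sigma(G)$.

### 5.1 Two Operations on States

The first operation selects one state from a mixture.

**Lemma 5.2.** *Let $\sigma$ be a dense state at stage $n$. Suppose that $\mu_\sigma=\sum_i\lambda_i\mu_{\sigma_i}$ is a finite nonnegative combination, where each $\sigma_i$ is a dense state at stage $n$ or $n+1$. If $\sum_{i\notin I}\lambda_i\le\varepsilon$, then some $i\in I$ has $\operatorname{val}(\sigma_i)\ge\operatorname{val}(\sigma)-5\varepsilon$.*

*Proof.* By Lemma 4.3, all these measures have total mass in $[1-\varepsilon,1+\varepsilon]$. Hence $1-2\varepsilon\le\sum_i\lambda_i\le1+3\varepsilon$, and $I$ is nonempty. Let $M=\max_{i\in I}\operatorname{val}(\sigma_i)$, so that $M\le1+\varepsilon$. Then
$$\operatorname{val}(\sigma)\le(1+3\varepsilon)M+\varepsilon(1+\varepsilon)\le M+5\varepsilon.\qquad∎$$

The second operation plants a string. For a state $\sigma$ at stage $n$ and an instance $W$ that its box allows for $W_n$, let $\sigma[W]$ be the state obtained by fixing $W_n=W$. This leaves the tables' part of the box unchanged, so it preserves denseness.

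**Lemma 5.3.** *Let $\sigma$ be a dense state at stage $n\le N$ with $\kappa(\sigma)\le4^{n+1}$, and let $w\in\{0,1\}^{2^n}$. There is an allowed instance $W$ in which $w$ is planted, such that*
$$\operatorname{val}(\sigma[W])\ge\operatorname{val}(\sigma)-4\varepsilon-2^{-n-1}.$$

*Proof.* Write $\sigma=(R,P)$ and $\Gamma=\Gamma_\sigma$. The product of $g_C$ over the entries in layers below $n$ is a constant $\gamma$ on $R$. Consider the procedure that independently audits the value $z_C$ of each pinned entry and, if all audits accept, accepts with probability $\gamma$. On $R$ its acceptance probability is $\Gamma$. Its cost is $\sum_{C\in P}|C|^3\le\kappa(\sigma)$.

Take the cover of this procedure given by Lemma 4.4. Let $K=4^{n+2}$, which is at least $3\kappa(\sigma)+4n$. Let $I$ be the set of accepting triples of load at most $K$, and let $\Lambda=\sum_{i\in I}\lambda_i$. By (4) and Lemma 4.3, we have $\mu_\sigma(\Gamma)\le(1+\varepsilon)(\Lambda+\varepsilon)$. Since also $\mu_\sigma(\Gamma)\le1+\varepsilon$, it follows that
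$$\Lambda\ge\mu_\sigma(\Gamma)-2\varepsilon.\tag{6}$$

Let $Q$ and $Q_i$ be the rectangles of values that $\sigma$ and $\sigma_i$ allow for $W_n$. All terms in the load are nonnegative. So $Q$, and each $Q_i\subseteq Q$ with $i\in I$, has density at least $2^{-K}$.

Apply Lemma 3.1 to $Q$ and $w$, obtaining a function $h$ of $W_n$. Its error term is
$$\theta=4\sqrt{K/m_n}=2^{4.5-1.5n}\le2^{-n-1}.$$
By Lemmas 3.1 and 4.3, $\mu_{\sigma_i}(h)\ge(1-\varepsilon)(1-\theta)$ for every $i\in I$. Using (4) with $f=h$, and then (6), we get
$$\mu_\sigma(h\Gamma)\ge(1-\varepsilon-\theta)\Lambda\ge\mu_\sigma(\Gamma)-3\varepsilon-\theta.$$
The last inequality uses $\mu_\sigma(\Gamma)-2\varepsilon\le1$.

On the other hand,
$$\mu_\sigma(h\Gamma)=\mathbb E_{W\sim Q}\big[h(W)\,\mu_{\sigma[W]}(\Gamma)\big],\qquad 0<\mathbb E_Q[h]\le1.$$
So some $W$ with $h(W)>0$ satisfies $\mu_{\sigma[W]}(\Gamma)\ge\mu_\sigma(\Gamma)-3\varepsilon-\theta$. The string $w$ is planted in this $W$.

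Finally, $\Gamma\ge G$ gives $\mu_\sigma(\Gamma)\ge\operatorname{val}(\sigma)$, and Lemma 4.3 gives $\operatorname{val}(\sigma[W])\ge\mu_{\sigma[W]}(\Gamma)-\varepsilon$. ∎

### 5.2 The Inductive Guarantee

For $n=100,\dots,N+1$, we construct a state $\sigma_n$ at stage $n$ with four properties.

1. **Denseness:** $\sigma_n$ is dense.
2. **Small load:** $\kappa(\sigma_n)\le4^n$.
3. **High value:** $\operatorname{val}(\sigma_n)\ge3/4+2^{1-n}$.
4. **Planted outputs:** for every oracle in the box of $\sigma_n$ and every $100\le k<n$, the output of $\Pi_k$ is planted in $W_k$.

This suffices for Theorem 5.1. At stage $N+1$, the box is a single oracle $A$ and no entry is free. Hence $G(A)=\operatorname{val}(\sigma_{N+1})>1/2$, and all entries are valid by Lemma 4.1. Property 4 gives the rest.

### 5.3 The Construction

Start with $\sigma_{100}=(\Omega,\varnothing)$. It is dense and has load 0. All its entries are free, so its value is at least $1-2\cdot4^{-100}$ by Lemma 4.3. Given $\sigma_n$ with $n\le N$, we proceed in three steps.

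**Step 1: Fixing the truth table.** Apply Lemma 4.4 to $\Pi_n$ over $\sigma_n$. Then apply Lemma 5.2, where $I$ is the set of triples of load at most $4^n+2\cdot4^n+4n$. We obtain a dense refinement $\sigma'$ and a string $w$ such that $\Pi_n$ outputs $w$ throughout the box of $\sigma'$. Moreover,
$$\kappa(\sigma')\le4^{n+1},\qquad\operatorname{val}(\sigma')\ge\operatorname{val}(\sigma_n)-5\varepsilon.$$

**Step 2: Planting it.** Apply Lemma 5.3 to $\sigma'$ and $w$, and let $\sigma''=\sigma'[W]$. On every oracle in its box, the output of $\Pi_n$ is planted in $W_n$. The value drops by at most $4\varepsilon+2^{-n-1}$.

**Step 3: Fixing the rest of the layer.** Partition the box of $\sigma''$ according to the contents of the three tables in layer $n$. Each part, together with the pinned entries in later layers, is a state $\tau_j$ at stage $n+1$.

In layers above $n$, each $\tau_j$ has the same sets $R_H$ and the same pinned entries as $\sigma'$. Therefore it is dense, and $\kappa(\tau_j)\le\kappa(\sigma')\le4^{n+1}$.

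For an entry $C$ in layer $n$, the weight $2p_C$ depends only on layers up to $n$, so it is constant on each part. Thus $\mu_{\sigma''}$ is a nonnegative combination of the measures $\mu_{\tau_j}$. Lemma 5.2 selects one of these states at a loss of at most $5\varepsilon$. We take it as $\sigma_{n+1}$.

The total loss in value is at most $14\cdot4^{-n}+2^{-n-1}\le2^{-n}$, which gives Property 3. Since the box only shrinks, earlier outputs remain planted. This proves Theorem 5.1. ∎

### 5.4 Putting Everything Together

*Proof of Theorem 1.2.* Let $M_1,M_2,\dots$ enumerate the deterministic oracle machines. For $\xi\in\{0,1\}^n$, define a bit $U(\xi)$ as follows. Parse $\xi$ as $1^e0\,x\,1\,0^j$ and run $M_e^{\widetilde A}(x)$. Output 0 if parsing fails, if the run exceeds $2^n$ steps, or if its total query length is about to exceed $2^n$. Otherwise output its answer. Let $\Pi_n$ print the truth table of $U$ on $\{0,1\}^n$. This is a deterministic procedure of cost $4^n$.

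For each $N$, Theorem 5.1 gives an oracle $A^{(N)}$. By compactness, a subsequence converges pointwise to an oracle $A$. The validity of a given entry depends on finitely many oracle bits, and holds in $A^{(N)}$ for all large $N$. The same is true of the planting of a given output. Hence, in $A$, every entry of length at least 300 is valid, and the output of $\Pi_n$ is planted in $W_n$ for every $n\ge100$.

*Derandomization.* Let $M$ be a randomized polynomial-time machine with oracle $\widetilde A$. Given $x$, construct in polynomial time a description $C$ of a circuit simulating $M(x)$, with $|C|\ge300$. Compute $z_C$ using $2|C|^4$ queries to $A$. If $M(x)$ outputs $b$ with probability at least $2/3$, then validity forces $z_C=b$. Thus $\mathsf{prBPP}^{\widetilde A}\subseteq\mathsf{prP}^A$.

*Small circuits.* For each $n\ge100$, there is an index $a_n$ such that
$$U(\xi)=A(0,a_n,\xi)\oplus A(1,a_n,\xi)\qquad\text{for all }\xi\in\{0,1\}^n.$$
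Suppose that $M_e^{\widetilde A}$ decides a language in time $2^{O(k)}$ on inputs of length $k$. Its total query length is also $2^{O(k)}$. So for a suitable $n=O(k)$, we have $M_e^{\widetilde A}(x)=U(1^e0\,x\,1\,0^{n-e-k-2})$ for all $x\in\{0,1\}^k$. Hardwiring $a_n$ and the padding gives a circuit with two oracle gates and $O(k)$ wires. ∎

*Proof of Corollary 1.3.* For item 1, the set of strings outside the ranges of the maps $H_r$ is in $\mathsf E^{\widetilde A}$, by enumerating seeds. It contains at least half the strings of each length, so its linear-size circuits are as required.

For item 2, padding and the first inclusion show that every problem in $\mathsf{prBPE}^{\widetilde A}$ agrees on its promise with a language in $\mathsf E^A$. Now apply the second inclusion.

For item 3, padding the second inclusion gives $\mathsf{EXP}^{\widetilde A}\subseteq\mathsf P^A/\mathrm{poly}$. The first inclusion gives $\mathsf{BPP}^{\widetilde A}=\mathsf P^A$, which is strictly contained in $\mathsf{EXP}^A$ by the time hierarchy theorem. ∎

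## References

- **[AB18]** B. Aydınlıoğlu and E. Bach. Affine relativization: unifying the algebrization and relativization barriers. *ACM Trans. Comput. Theory*, 2018.
- **[AW09]** S. Aaronson and A. Wigderson. Algebrization: a new barrier in complexity theory. *ACM Trans. Comput. Theory*, 2009.
- **[BFNW93]** L. Babai, L. Fortnow, N. Nisan, and A. Wigderson. BPP has subexponential time simulations unless EXPTIME has publishable proofs. *Comput. Complexity*, 1993.
- **[BFT98]** H. Buhrman, L. Fortnow, and T. Thierauf. Nonrelativizing separations. *CCC*, 1998.
- **[CHR25]** L. Chen, Y. Hu, and H. Ren. New algebrization barriers to circuit lower bounds via communication complexity of Missing-String. arXiv preprint, November 2025.
- **[CRTY20]** L. Chen, R. Rothblum, R. Tell, and E. Yogev. On exponential-time hypotheses, derandomization, and circuit lower bounds. *FOCS*, 2020.
- **[CT21]** L. Chen and R. Tell. Hardness vs randomness, revised: uniform, non-black-box, and instance-wise. *FOCS*, 2021.
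- **[CT23]** L. Chen and R. Tell. New ways of studying the BPP = P conjecture. ECCC TR23-094, 2023.
- **[For01]** L. Fortnow. Comparing notions of full derandomization. *CCC*, 2001.
- **[GHR+25]** M. Göös, N. Harms, A. Riazanov, A. Sofronova, D. Sokolov, and W. Yuan. Pseudodeterministic communication complexity. arXiv:2511.04794, 2025.
- **[GLMWZ16]** M. Göös, S. Lovett, R. Meka, T. Watson, and D. Zuckerman. Rectangles are nonnegative juntas. *SIAM J. Comput.*, 2016.
- **[Gol11]** O. Goldreich. In a world of P = BPP. In *Studies in Complexity and Cryptography*, Springer, 2011.
- **[GPW17]** M. Göös, T. Pitassi, and T. Watson. Query-to-communication lifting for BPP. *FOCS*, 2017.
- **[IKW02]** R. Impagliazzo, V. Kabanets, and A. Wigderson. In search of an easy witness: exponential time vs. probabilistic polynomial time. *J. Comput. Syst. Sci.*, 2002.
- **[IW97]** R. Impagliazzo and A. Wigderson. P = BPP if E requires exponential circuits: derandomizing the XOR lemma. *STOC*, 1997.
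- **[LP23]** Y. Liu and R. Pass. Leakage-resilient hardness vs randomness. *CCC*, 2023.
- **[MW18]** C. Murray and R. Williams. Circuit lower bounds for nondeterministic quasi-polytime: an easy witness lemma for NP and NQP. *STOC*, 2018.
- **[NW94]** N. Nisan and A. Wigderson. Hardness vs randomness. *J. Comput. Syst. Sci.*, 1994.
- **[Raz92]** A. Razborov. On the distributional complexity of disjointness. *Theoret. Comput. Sci.*, 1992.
- **[Tel19]** R. Tell. Proving that prBPP = prP is as hard as proving that "almost NP" is not contained in P/poly. *Inform. Process. Lett.*, 2019.
- **[Wil85]** C. Wilson. Relativized circuit complexity. *J. Comput. Syst. Sci.*, 1985.
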